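\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\UConf}{\mathrm{UConf}}
\newcommand{\BSk}{\mathrm{BSk}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\W}{\mathcal{W}}

\title{Multiloop algebras and Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Higher-dimensional Heegaard Floer homology, loop space, configuration space, skein relation, Cherednik algebra, Calogero--Moser space}
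\subjclass[2020]{Primary 53D40; Secondary 55P50, 55R80, 20C08.}

\begin{document}

\begin{abstract}
Given a closed oriented manifold $M$ of even dimension $n\geq 4$, we compute the rational homology ring of its based multiloop $A_\infty$-algebra, i.e., the wrapped higher-dimensional Heegaard Floer homology of $\kappa$ cotangent fibers. Unless the universal cover of $M$ is closed and has singly generated rational cohomology, this ring is the loop space homology of the unordered configuration space modulo one skein relation. In particular it is a homeomorphism invariant. For simply connected $M$ we describe it over $\R$ by an explicit dga, and for a product of two odd spheres we obtain a Cherednik algebra of type A. We also prove the conjecture of Krutowski and Yuan that $\kappa$ fibers split-generate the wrapped Heegaard Floer category of $T^*M$, and deduce a mirror theorem for Calogero--Moser spaces.
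\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The wrapped Floer homology of a single cotangent fiber is the homology ring of the based loop space \cite{AS10,Ab12}. This paper is about the corresponding statement for several fibers. Let $M$ be a smooth closed connected oriented $n$-manifold and let $\bm q=(q_1,\dots,q_\kappa)$, $\kappa\geq2$, be distinct points in a small ball $D\subset M$. The higher-dimensional Heegaard Floer homology (HDHF) of Colin, Honda and Tian \cite{CHT24} assigns to the fibers over $\bm q$ an $A_\infty$-algebra $CW^*(\sqcup_iT^*_{q_i}M)$. It deforms $C_*(\Omega M)^{\otimes\kappa}\rtimes S_\kappa$ in a parameter $\hbar$.

When $M$ is a surface of positive genus, Honda, Tian and Yuan \cite{HTY} identified this algebra with the braid skein algebra of Morton and Samuelson \cite{MS21}. For $T^2$ this is the double affine Hecke algebra (DAHA). Honda, Krutowski, Tian and Yuan \cite{HKTY25} then gave a Morse model in every dimension, the \emph{based multiloop $A_\infty$-algebra}, and computed it for $S^2$. In \cite{HKTY26} they extended the degree zero computation to complex orbifolds. To our knowledge the multiloop algebra has not been computed for any manifold of dimension greater than two. It has not been known what kind of algebra appears there, or whether it sees the smooth structure.

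\begin{remark}[Conventions]\label{rmk: conventions}
Except in Theorem~\ref{thm: generation} and its proof, $n\geq4$ is even. Coefficients are in $\Q$ unless indicated, and brackets are graded commutators. We grade homologically, so that $|\hbar|=n-2$, and write $A_\kappa(M)$ for the multiloop algebra. It is nonnegatively graded, hence equal to its graded $\hbar$-adic completion. By \cite[Theorem 1.3]{HKTY25} it is therefore $A_\infty$-equivalent to the completion of $CW^*(\sqcup_iT^*_{q_i}M)$. In statements about Floer theory we assume that $M$ is spin.
\end{remark}

The paper has three parts.

\vskip.15in\noindent
(1) In Sections~\ref{sec: map} and~\ref{sec: skein} we give a topological description of the ring $H_*(A_\kappa(M))$. Call $M$ \emph{exceptional} if its universal cover is compact and has rational cohomology ring generated by one element. Spheres and complex projective spaces are the basic examples.

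\begin{theorem}\label{thm: skein}
If $M$ is not exceptional, then there is an isomorphism of graded $\Q[\hbar]$-algebras
\[
H_*(A_\kappa(M))\cong\BSk_\kappa(M),
\]
where the right-hand side is defined below. This algebra is free over $\Q[\hbar]$, and its reduction modulo $\hbar$ is $H_*(\Omega M)^{\otimes\kappa}\rtimes S_\kappa$.
\end{theorem}

\begin{definition}\label{defn: skein}
Let $s_{ij}\in S_\kappa=\pi_1(\UConf_\kappa(D))$ be the transpositions. Let $t_{ij}\in H_{n-2}(\Omega\UConf_\kappa(M))$ be the class adjoint to the map $S^{n-1}\to\UConf_\kappa(D)$ in which the $i$th point runs over a small sphere around the $j$th. The \emph{graded braid skein algebra} is the quotient by a two-sided ideal
\[
\BSk_\kappa(M)=H_*(\Omega\UConf_\kappa(M))[\hbar]\big/\big(t_{12}-\hbar s_{12}\big).
\]
\end{definition}

Multiplying each loop by the sign of its permutation fixes $t_{12}$ and negates $s_{12}$. So the orientation of the small sphere does not affect the isomorphism type. The relation is a graded form of the HOMFLYPT relation: the difference between an overcrossing and an undercrossing is replaced by the $(n-2)$-sphere of ways in which one strand can pass another.

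\begin{corollary}\label{cor: homeo}
Homeomorphic nonexceptional manifolds have isomorphic rings $H_*(A_\kappa(M))$ for every $\kappa$. In particular, these rings do not distinguish smooth structures on a nonexceptional $4$-manifold.
\end{corollary}

\begin{proof}
A homeomorphism identifies the configuration spaces and, for $D$ small, carries $s_{12}$ to $s_{12}$ and $t_{12}$ to $\pm t_{12}$.
\end{proof}

\vskip.15in\noindent
(2) In Sections~\ref{sec: dga} and~\ref{sec: higher} we make the answer explicit. By \cite{LS08a}, a simply connected $M$ has a \emph{Poincar\'e duality model}. This is a finite-dimensional commutative dga $P$, weakly equivalent to the de Rham algebra, with $P^0=\R$, $P^1=0$, $P^n=\R\omega$ and perfect pairings $P^j\times P^{n-j}\to P^n$. We take $\omega$ to be the orientation class.

\begin{theorem}\label{thm: model}
If $M$ is simply connected and not exceptional, then $H_*(A_\kappa(M))\otimes\R$ is isomorphic, as a graded $\R[\hbar]$-algebra, to the homology of the dga $\sfH_\kappa(P)$ defined below. In particular it depends only on the oriented real homotopy type of $M$.
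\end{theorem}

Let $\{e_\alpha\}$ be a homogeneous basis of $\bar P=P^{>0}$, and let $p_i^*\colon P\to P^{\otimes\kappa}$ be the inclusion of the $i$th factor. Let
\[
\Delta=\omega\otimes1+1\otimes\omega+\Delta',\qquad \Delta'\in(\bar P\otimes\bar P)^n,
\]
be the diagonal class, characterized by $\Delta\cdot(a\otimes1)=\Delta\cdot(1\otimes a)$ for $a\in P$. It is closed and symmetric. We write $\Delta_{ij},\Delta'_{ij}\in P^{\otimes\kappa}$ for the copies in positions $i,j$.

\begin{definition}\label{defn: dga}
The \emph{Cherednik dga} $\sfH_\kappa(P)$ is generated over $\R[\hbar]$ by the group $S_\kappa$ and by elements $x_i^\alpha$, $1\le i\le\kappa$, of degree $|e_\alpha|-1$, with $\sigma x_i^\alpha\sigma^{-1}=x^\alpha_{\sigma(i)}$. Put $\tau_i=\sum_\alpha p_i^*e_\alpha\otimes x_i^\alpha$. The remaining relations and the differential are obtained by comparing coefficients in the following identities in $P^{\otimes\kappa}\otimes\sfH_\kappa(P)$:
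\begin{align}
[\tau_i,\tau_j]&=-\hbar\,\Delta'_{ij}\otimes s_{ij},\qquad i\neq j,\label{eq: rel}\\
d\tau_i+\tau_i^2&=-\hbar\,p_i^*\omega\otimes\textstyle\sum_{j\neq i}s_{ij},\qquad d\sigma=0.\label{eq: diff}
\end{align}
\end{definition}

\begin{corollary}\label{cor: examples}
The ring $H_*(A_\kappa(M))\otimes\R$ has the following presentations over $\R[\hbar]$. In \emph{(a)} and \emph{(b)}, $S_\kappa$ acts by permuting subscripts and $i\neq j$.
\begin{enumerate}
\item[(a)] Let $M=S^p\times S^q$ with $p,q\geq3$ odd. The generators are $S_\kappa$ and $x_i,y_i$ of degrees $p-1,q-1$, and
\[
[x_i,x_j]=[y_i,y_j]=0,\qquad[x_i,y_j]=\hbar s_{ij},\qquad[x_i,y_i]=-\hbar\textstyle\sum_{k\neq i}s_{ik}.
\]
\item[(b)] Let $M$ be $(p-1)$-connected of dimension $2p$, with $b_p\geq2$, intersection matrix $(Q_{\alpha\beta})$ and inverse matrix $(Q^{\alpha\beta})$. The generators are $S_\kappa$ and $u_i^\alpha$ of degree $p-1$, and
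\[
[u_i^\alpha,u_j^\beta]=-\hbar Q^{\alpha\beta}s_{ij},\qquad\textstyle\sum_{\alpha,\beta}Q_{\alpha\beta}u_i^\alpha u_i^\beta=-\hbar\sum_{k\neq i}s_{ik}.
\]
\item[(c)] Let $M=S^1\times S^{n-1}$. The generators are the group $\Z^\kappa\rtimes S_\kappa$, with its simple transpositions $s_i$ and rotation $\rho$, and commuting elements $y_i$, $i\in\Z/\kappa$, of degree $n-2$. The relations are
\[
\rho y_i\rho^{-1}=y_{i+1},\qquad y_{i+1}s_i-s_iy_i=\hbar,\qquad s_iy_j=y_js_i\quad(j\neq i,i+1).
\]
\end{enumerate}
\end{corollary}

The algebra in (a) is the rational Cherednik algebra $\mathbf H_{0,\hbar}$ of Etingof and Ginzburg \cite{EG02}, and the one in (c) is its trigonometric version. Thus the two degenerations of the DAHA arise by replacing the circles of $T^2$, one at a time, by higher spheres. The algebra in (b) is a graded analog of the deformed wreath product of Gan and Ginzburg \cite{GG05} for a quiver with one vertex. It covers all simply connected $4$-manifolds with $b_2\geq2$.

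In a stable range we determine the entire $A_\infty$-structure, also for spheres.

\begin{theorem}\label{thm: ainfty}
Let $M=S^n$ with $n>2\kappa$, or let $M$ be as in Corollary~\ref{cor: examples}(b) with $p\geq2\kappa$. Then $A_\kappa(M)\otimes\R$ is $A_\infty$-equivalent over $\R[\hbar]$ to $\sfH_\kappa(H^*(M;\R))$. In the second case it is formal.
\end{theorem}

\vskip.15in\noindent
(3) In Section~\ref{sec: generation} we pass from the algebra to the $\hbar$-adically complete wrapped HDHF category $\W_\kappa(T^*M)$. The following was conjectured by Krutowski and Yuan \cite[Section 1]{KY}.

\begin{theorem}\label{thm: generation}
For every closed connected spin manifold $M$ of dimension $n\geq2$, the category $\W_\kappa(T^*M)$ is split-generated by any $\kappa$-tuple of distinct cotangent fibers.
\end{theorem}

Consider the family of Calogero--Moser spaces
\[
\mathcal C_\kappa=\{(X,Y,\hbar)\in\mathfrak{gl}_\kappa(\C)^2\times\C^*\mid\operatorname{rank}([X,Y]+\hbar I)=1\}/GL_\kappa(\C).
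\]

\begin{corollary}\label{cor: mirror}
Let $p>2\kappa$ be odd. Over $\C$, the split-closed derived category of $\W_\kappa(T^*(S^p\times S^p))$ is equivalent to $\operatorname{Perf}\mathbf H_{0,\hbar}$. After inverting $\hbar$ it is equivalent to $\operatorname{Perf}\mathcal O(\mathcal C_\kappa)$. Here both algebras have zero differential, and the entries of $X$ and $Y$ have degree $p-1$.
\end{corollary}

We do not compute $A_\kappa(M)$ for odd $n$, where conjugation by $s_{12}$ negates $t_{12}$ and the skein relation must be changed. Nor do we treat exceptional manifolds or higher products outside Theorem~\ref{thm: ainfty}. This leaves the following:

\begin{question}
Is $A_\kappa(M)\otimes\R$ equivalent to $\sfH_\kappa(P)$ for all simply connected $M$, or do the Pontryagin classes of $M$ enter the higher products?
\end{question}

\section{The map from the braid skein algebra}\label{sec: map}

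In this section we construct a ring homomorphism $\BSk_\kappa(M)\to H_*(A_\kappa(M))$, for exceptional and nonexceptional $M$ alike. It goes in the direction opposite to the map of \cite{HTY}.

\subsection{Review of the multiloop algebra}

Let
\[
\Omega=\bigsqcup_{\sigma\in S_\kappa}\prod_{i=1}^\kappa\Omega(M,q_i,q_{\sigma(i)})
\]
be the space of multipaths. Using paths in $D$, we identify its Pontryagin ring with
\[
B=H_*(\Omega M)^{\otimes\kappa}\rtimes S_\kappa.
\]
A \emph{collision} of $\bm\gamma\in\Omega$ is a triple $(\theta,i,j)$ with $i<j$ and $\gamma_i(\theta)=\gamma_j(\theta)$. \emph{Switching} at a collision exchanges the parts of $\gamma_i$ and $\gamma_j$ after time $\theta$. The multipaths without collisions form the open subset $\Omega^\circ=\Omega\UConf_\kappa(M)$. We denote its inclusion by $\iota\colon\Omega^\circ\to\Omega$.

The complex $A=A_\kappa(M)$ is freely generated over $\Q[\hbar]$ by the critical points of an action functional on $\Omega$, graded by the Morse index. Its operations are $\Q[\hbar]$-linear. They count pseudogradient lines and trees which may switch at collisions, with weight $\hbar^\ell$ if there are $\ell$ switchings \cite[Section 2]{HKTY25}. Thus $A/\hbar$ is the usual Morse complex, and $H_*(A/\hbar)=B$ as a ring \cite{AS10}.

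\subsection{Flow lines which start on a family}

By a \emph{family} we mean an immersion $z\colon Z\to\Omega$ of a compact oriented manifold, with values in smooth multipaths, of one of two kinds. Either $z(Z)\subset\Omega^\circ$, or $\dim Z=n-1$ and there are finitely many collisions, all transverse and at distinct interior points of $Z$.

For a critical point $\bm\gamma$, let $\mathcal M_\ell(z;\bm\gamma)$ be the space of flow lines with $\ell$ switchings which start at a point of $Z$ and converge to $\bm\gamma$. For two closed families in $\Omega^\circ$, let $\mathcal M_\ell(z_1,z_2;\bm\gamma)$ be the space of Y-shaped trees with $\ell$ switchings whose outgoing edge converges to $\bm\gamma$. The two incoming edges start on $Z_1$ and $Z_2$ and have a common variable length $\lambda\geq0$.

We use the following properties of these spaces from \cite{HKTY25}. For generic consistent perturbation data they are oriented manifolds, of dimensions
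\[
\dim Z-\operatorname{ind}\bm\gamma-(n-2)\ell\qquad\text{and}\qquad\dim Z_1+\dim Z_2+1-\operatorname{ind}\bm\gamma-(n-2)\ell.
\]
Those of dimension $0$ are finite. Those of dimension $1$, after taking the union over all labelings of the switchings, have compactifications with the following boundary points:
\begin{enumerate}
\item[(B1)] the outgoing edge breaks at a critical point;
\item[(B2)] the starting point lies in $\partial Z$;
\item[(B3)] the first switching on an incoming edge takes place at its starting point;
\item[(B4)] $\lambda=0$, so that the tree is a flow line starting on the concatenated family $z_1*z_2$;
\item[(B5)] $\lambda=\infty$, so that both incoming edges break at critical points.
\end{enumerate}
The strata where two switchings change order, or where a switching crosses the vertex, cancel in pairs.

\begin{remark}[The analytic input]
These spaces are the Morse-theoretic parts of the mixed moduli spaces of \cite[Sections 3.3 and 3.4]{HKTY25}, where $z$ is the evaluation map on a space of holomorphic curves. The origin of $z$ plays no role: the transversality statement \cite[Lemma B.5]{HKTY25} is formulated for an arbitrary finite-dimensional immersed manifold of smooth multipaths, and \cite[Appendix C]{HKTY25} concerns degenerations of the edges. The list above is the one in the proofs of \cite[Theorem 3.3 and Proposition 3.10]{HKTY25}, with the degenerations of curves replaced by (B2). We take this analysis as given, including the gluing statements on which the definition of $A$ itself rests. We need no other analysis of flow lines.
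\end{remark}

Counting rigid flow lines, normalized as in the differential of $A$, we set
\[
\phi(z)=\sum_{\ell,\bm\gamma}\#\mathcal M_\ell(z;\bm\gamma)\,\hbar^\ell\bm\gamma\ \in\ A_{\dim Z}.
\]

\begin{lemma}\label{lem: crossing}
Let $z$ be a family with $\dim Z=n-1$. Then
\[
\pm\mu^1\phi(z)=\phi(z|_{\partial Z})+\hbar\sum_c\pm\bm\gamma_c,
\]
where $c$ ranges over the collisions of $z$, and $\bm\gamma_c$ is a critical point of index $0$ in the component of $\Omega$ obtained by switching at $c$.
\end{lemma}

\begin{proof}
Count the boundary points of the one-dimensional spaces $\mathcal M_\ell(z;\bm\gamma)$. Types (B1) and (B2) give the first two terms. A point of type (B3) has $\ell\geq1$, so the dimension formula forces $\ell=1$ and $\operatorname{ind}\bm\gamma=0$. Such a point consists of a collision $c$ and the ordinary flow line from the switched multipath. For generic data this flow line ends at a point of index $0$.
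\end{proof}

\subsection{The homomorphism $\Phi$}

\begin{proposition}\label{prop: Phi}
There is a unital ring homomorphism $\Phi\colon H_*(\Omega^\circ)\to H_*(A)$ such that:
\begin{enumerate}
\item its composition with $H_*(A)\to H_*(A/\hbar)=B$ is $\iota_*$;
\item $\Phi(t_{12})=\pm\hbar\,\Phi(s_{12})$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1 (Definition).} Rational homology coincides with rational stably framed bordism, compatibly with products. Every map from a compact manifold to $\Omega^\circ$ can be deformed to a family, and likewise for bordisms. So it suffices to define $\Phi$ on closed stably framed families in $\Omega^\circ$.

For such a family (B3) does not occur, because no starting point has a collision. Hence $\phi(z)$ is a cycle. The same count for a bordism in $\Omega^\circ$, along which the perturbation data may vary, shows that the class of $\phi(z)$ depends only on the class of $z$. We set $\Phi[z]=[\phi(z)]$. Modulo $\hbar$ the chain $\phi(z)$ records the intersections of $z$ with the stable manifolds. This is the standard isomorphism from singular to Morse homology, which proves (1).

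\vskip.1in\noindent
\emph{Step 2 (Products).} For two closed families in $\Omega^\circ$, the one-dimensional spaces $\mathcal M_\ell(z_1,z_2;\bm\gamma)$ only have boundary of types (B1), (B4) and (B5). These contribute a $\mu^1$-boundary, the chain $\phi(z_1*z_2)$, and the product of $\phi(z_1)$ and $\phi(z_2)$. Each switching adds two parameters and imposes $n$ conditions. Both numbers are even, so the Koszul signs are those of the case $\ell=0$. Hence $\Phi$ is multiplicative.

Left or right multiplication by a cycle representing $\Phi(1)$ is a quasi-isomorphism modulo $\hbar$. It is therefore a quasi-isomorphism, since the $\hbar$-adic filtration is finite in each degree. On homology it is also idempotent, so it is the identity.

\vskip.1in\noindent
\emph{Step 3 (The skein relation).} Choose a family parametrized by an $(n-1)$-disk in which only the first strand varies. We let this strand stay in $D$, meet the second strand exactly once and transversely, and miss the other strands. The boundary family sweeps out a sphere which links the second point once and does not link the others. Hence it represents $\pm t_{12}$. The switched multipath lies in $D$ and has permutation $s_{12}$. Now (2) follows from Lemma~\ref{lem: crossing} and $H_0(A)=H_0(\Omega)$.
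\end{proof}

\section{The isomorphism with the braid skein algebra}\label{sec: skein}

The goal of this section is to prove Theorem~\ref{thm: skein}. The topological ingredient is the following.

\begin{proposition}\label{prop: kernel}
If $M$ is not exceptional, then $\iota_*\colon H_*(\Omega^\circ)\to B$ is surjective, and its kernel is the ideal generated by $t_{12}$.
\end{proposition}

For simply connected $M$, the loop space homology of configuration spaces was studied in this way by F\'elix and Thomas \cite{FT94}; see also \cite{CG02}. The method is that of inert cell attachments, due to Halperin and Lemaire \cite{HL87}. We give an argument which allows any fundamental group.

For a connected space $Y$, let $L(Y)=\pi_{\geq1}(\Omega Y)\otimes\Q$ be its homotopy Lie algebra. By the Milnor--Moore theorem,
\begin{equation}\label{eq: MM}
H_*(\Omega Y)=UL(Y)\rtimes\pi_1(Y).
\end{equation}

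\subsection{Removing finitely many points}

Assume that $M$ is not exceptional. Let $Q\subset M$ be finite and nonempty, and put $X=M\setminus Q$. For $q\in Q$ let $t_q\in H_{n-2}(\Omega X)$ be the class of a linking sphere, joined to the basepoint by any path. Note that $\pi_1(X)=\pi_1(M)$.

\begin{lemma}\label{lem: onto}
The map $H_*(\Omega X)\to H_*(\Omega M)$ is surjective.
\end{lemma}

\begin{proof}
Let $\widetilde Q$ be the preimage of $Q$ in the universal cover $\widetilde M$. By \eqref{eq: MM} it suffices to show that $\widetilde M\setminus\widetilde Q\to\widetilde M$ is surjective on rational homotopy groups.

Suppose $\widetilde M$ is noncompact. The image $K$ of a sphere lies in a connected, relatively compact open set $N$, and $N\setminus K$ is nonempty. A compactly supported isotopy of $N$ moves the finite set $\widetilde Q\cap N$ into $N\setminus K$. The inverse isotopy moves $K$ off $\widetilde Q$.

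Suppose $\widetilde M$ is compact. We use the theorem of Halperin and Lemaire \cite[Section 5]{HL87}: if the rational cohomology ring of a closed simply connected manifold is not generated by one element, then the complement of a ball surjects onto its rational homotopy groups. It remains to choose a ball containing $\widetilde Q$.
\end{proof}

\begin{lemma}\label{lem: ideal}
The kernel of $H_*(\Omega X)\to H_*(\Omega M)$ is the ideal generated by the $t_q$.
\end{lemma}

\begin{proof}
Let $C'=C_*(\Omega X)$. Up to homotopy, $M$ is obtained from $X$ by attaching an $n$-cell along each linking sphere. The functor $C_*(\Omega\,\cdot)$ takes homotopy pushouts of pointed connected spaces to homotopy pushouts of dgas. So $C_*(\Omega M)$ is modeled by the Adams--Hilton extension
\[
C=C'\langle z_q\mid q\in Q\rangle,\qquad|z_q|=n-1,\qquad dz_q=t_q,
\]
where we also write $t_q$ for a representing cycle. By Lemma~\ref{lem: onto} there is a graded space of cycles $E\subset C'$ which maps isomorphically onto $H_*(C)$.

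Cutting each word at its first letter $z_q$ gives $C/C'=\bigoplus_qC'z_qC$ as a graded vector space. It contains the subcomplex $\bigoplus_qC'z_qE$. Filter both by the degree of the last factor. In
\[
d(az_qb)=(da)z_qb\pm az_q(db)\pm at_qb
\]
the last term, viewed in $C/C'$, lowers the filtration by at least $n-1\geq2$. Hence both spectral sequences have second page $\bigoplus_qH_*(C')\otimes z_q\otimes H_*(C)$, and the inclusion is a quasi-isomorphism.

The kernel in question is the image of the connecting map $H_{*+1}(C/C')\to H_*(C')$. By the above it is spanned by the classes $at_qb$ with $a\in H_*(C')$ and $b\in E$.
\end{proof}

\begin{lemma}\label{lem: center}
The homotopy fiber $F$ of $X\to M$ is simply connected, and $L(F)$ has trivial center.
\end{lemma}

\begin{proof}
The pair $(M,X)$ is $(n-1)$-connected, so $F$ is simply connected. View $F$ as the set of paths in $M$ from the basepoint to $X$, inside the contractible path space $PM$. Excision gives an isomorphism of $H_*(\Omega M)$-modules
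\[
\widetilde H_*(F)\cong H_{*+1}(PM,F)\cong\bigoplus_{q\in Q}H_{*+1-n}(\Omega M).
\]
The module generators are lifts $S^{n-1}\to F$ of the linking spheres. By Lemma~\ref{lem: onto}, the resulting maps $\Omega X\times S^{n-1}\to F$ are jointly surjective on homology.

Each of these maps sends $\Omega X\times\{\mathrm{pt}\}$ into the contractible space of paths in $X$. Up to homotopy it therefore factors through the suspension $(\Omega X)_+\wedge S^{n-1}$. The reduced rational homology of a simply connected suspension is spanned by spheres, so the same is true of $F$. Thus $F$ is rationally a wedge of spheres and $L(F)$ is free. There are at least two generators since $H_*(\Omega M)\neq\Q$. A free graded Lie algebra on at least two generators has trivial center.
\end{proof}

\subsection{Proof of Proposition~\ref{prop: kernel}}

Put $Y_k=\Conf_k(M)\times M^{\kappa-k}$, so that
\[
\Conf_\kappa(M)=Y_\kappa\subset\dots\subset Y_1=M^\kappa.
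\]
All these spaces have the same fundamental group. Fix $k\geq2$ and take $Q=\{q_1,\dots,q_{k-1}\}$. Forgetting the $k$th point makes $Y_k$ and $Y_{k-1}$ into fiber bundles over the same base, with fibers $X$ and $M$. Hence $Y_k\to Y_{k-1}$ has homotopy fiber $F$, and $F\to Y_k$ factors through $X$.

In the homotopy sequence of a fibration, the image of the connecting map has vanishing Whitehead products with all homotopy classes of the fiber. By Lemma~\ref{lem: center} this image is rationally zero. We obtain an exact sequence
\[
0\to L(F)\to L(Y_k)\to L(Y_{k-1})\to0.
\]
By \eqref{eq: MM}, the map $H_*(\Omega Y_k)\to H_*(\Omega Y_{k-1})$ is surjective and its kernel is generated by $L(F)$. The image of $L(F)$ in $H_*(\Omega X)$ dies in $H_*(\Omega M)$. By Lemma~\ref{lem: ideal} it lies in the ideal generated by the $t_{kj}$, $j<k$. These classes themselves die in $Y_{k-1}$, so they generate the kernel.

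It follows that $H_*(\Omega\Conf_\kappa(M))\to H_*(\Omega M)^{\otimes\kappa}$ is surjective with kernel generated by all the $t_{ij}$. The map $\iota_*$ is its crossed product with $S_\kappa$, and the $t_{ij}$ are conjugate under $S_\kappa$. \qed

\subsection{Completion of the proof of Theorem~\ref{thm: skein}}

As in \cite{HTY}, we conclude by reducing modulo $\hbar$. Let $\Bbbk$ be $\Q$ or $\R$. We use the graded Nakayama lemma in the following form, which is proved by induction on the degree:
\begin{enumerate}
\item[(N)] A map of nonnegatively graded $\Bbbk[\hbar]$-modules is bijective if it is bijective modulo $\hbar$ and its target has no $\hbar$-torsion.
\end{enumerate}

\begin{lemma}\label{lem: recognition}
Assume that $M$ is not exceptional. Let $A'$ be a nonnegatively graded $A_\infty$-algebra over $\Bbbk[\hbar]$, free as a module, with $H_*(A'/\hbar)=B\otimes\Bbbk$. Let $\Psi\colon H_*(\Omega^\circ;\Bbbk)\to H_*(A')$ be an algebra homomorphism which lifts $\iota_*$ and satisfies $\Psi(t_{12})=\pm\hbar\Psi(s_{12})$. Then $H_*(A')$ is free over $\Bbbk[\hbar]$, has reduction $B\otimes\Bbbk$, and is isomorphic to $\BSk_\kappa(M)\otimes\Bbbk$.
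\end{lemma}

\begin{proof}
Since $\iota_*$ is surjective, so is $H_*(A')\to H_*(A'/\hbar)$. The long exact sequence for multiplication by $\hbar$ then shows that $H_*(A')$ has no $\hbar$-torsion and that $H_*(A')/\hbar=B\otimes\Bbbk$. By (N), any lift of a homogeneous basis of $B\otimes\Bbbk$ is a basis of $H_*(A')$.

Orient the linking sphere so that the sign is $+$. Then $\Psi$ induces a homomorphism $\BSk_\kappa(M)\otimes\Bbbk\to H_*(A')$. Modulo $\hbar$ it is the map $H_*(\Omega^\circ;\Bbbk)/(t_{12})\to B\otimes\Bbbk$, which is bijective by Proposition~\ref{prop: kernel}. Now apply (N) again.
\end{proof}

Theorem~\ref{thm: skein} follows by applying Lemma~\ref{lem: recognition} to the homomorphism $\Phi$ of Proposition~\ref{prop: Phi}. \qed

\begin{remark}
Some hypothesis on $M$ is necessary. For $M=S^n$ we have $\sum_{j\neq1}t_{1j}=0$. By Proposition~\ref{prop: Phi}, the nonzero class $\sum_{j\neq1}s_{1j}\in H_0(A)$ is then annihilated by $\hbar$.
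\end{remark}

\section{The Cherednik dga}\label{sec: dga}

In this section we prove Theorem~\ref{thm: model} and Corollary~\ref{cor: examples}. Here and in Section~\ref{sec: higher} the coefficients are $\R$.

Let $G$ be a finite-dimensional commutative dga with $G^0=\R$ and $G^1=0$. We write $\Cob(G)$ for the cobar construction of its dual. A dga map from $\Cob(G)$ to a dga $K$ is the same as an element $\Theta\in G^{>0}\otimes K$ of total cohomological degree $1$ with $d\Theta+\Theta^2=0$. If $G$ models a simply connected space $Y$, then Adams' theorem gives a natural ring isomorphism $H_*(\Cob(G))\cong H_*(\Omega Y)$; see \cite{FHT01} for background.

\subsection{Basic properties of $\sfH_\kappa(P)$}

\begin{lemma}\label{lem: dga}
The dga $\sfH_\kappa(P)$ is well-defined. The elements $\tau=\sum_i\tau_i$ and $W=\hbar\sum_{i<j}\Delta_{ij}\otimes s_{ij}$ satisfy
\begin{equation}\label{eq: curved}
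d\tau+\tau^2+W=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be the crossed product of $S_\kappa$ with the free $\R[\hbar]$-algebra on the $x_i^\alpha$. Equation~\eqref{eq: diff} is equivariant, so it defines a derivation $d_T$ of $T$. Put
\[
r=\sum_{i<j}\big([\tau_i,\tau_j]+\hbar\Delta'_{ij}\otimes s_{ij}\big)\in P^{\otimes\kappa}\otimes T,
\]
and let $I\subset T$ be the ideal generated by the coefficients of $r$. Then $\sfH_\kappa(P)=T/I$, and $d\tau+\tau^2+W=r$.

We claim that $[\tau,W]=0$. For $k\neq i,j$, the element $x_k^\alpha$ commutes with $s_{ij}$. Since $\Delta_{ij}\,p_i^*e_\alpha=\Delta_{ij}\,p_j^*e_\alpha$, we also have
\begin{equation}\label{eq: commute}
[\tau_i+\tau_j,\Delta_{ij}\otimes s_{ij}]=\sum_\alpha\Delta_{ij}\,p_i^*e_\alpha\otimes[x_i^\alpha+x_j^\alpha,s_{ij}]=0.
\end{equation}
This proves the claim. As $dW=0$, differentiating gives $dr-d^2\tau=[d\tau,\tau]=[r,\tau]$. Hence all coefficients of $d_Tr-d_T^2\tau$ lie in $I$.

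Decompose $P^{\otimes\kappa}$ using $P=\R\oplus\bar P$. The terms of $d_Tr$ have exactly two factors in $\bar P$, and those of $d_T^2\tau$ have exactly one. So the coefficients of each lie in $I$ separately. This says that $d_T$ preserves $I$ and squares to zero on $T/I$.
\end{proof}

\begin{lemma}\label{lem: PBW}
The dga $\sfH_\kappa(P)$ is free over $\R[\hbar]$, and $\sfH_\kappa(P)/\hbar=\Cob(P)^{\otimes\kappa}\rtimes S_\kappa$.
\end{lemma}

\begin{proof}
The second statement is read off from \eqref{eq: rel} and \eqref{eq: diff}. For the first we follow the classical proof of the PBW theorem. The algebra $T$ has the basis $w\sigma$, where $w$ is a word in the $x_i^\alpha$. The relations have the form $[x_j^\beta,x_i^\alpha]=\hbar c^{\beta\alpha}s_{ij}$ with scalars $c^{\beta\alpha}$, and their span is stable under conjugation by $S_\kappa$.

Call a word \emph{ordered} if its subscripts are nondecreasing. We define a normal form of $w\sigma$, a combination of terms with ordered words, by induction on the length of $w$ and then on its number of inversions. At an adjacent pair with subscripts $j>i$, we apply the relation and move the resulting $s_{ij}$ to the right.

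We check that the choice of pair does not matter. By induction the normal form vanishes on all relations among shorter words. Two moves at disjoint pairs commute modulo such relations. For three adjacent letters with subscripts $k>j>i$, the two ways of ordering them differ, modulo such relations, by the Jacobi sum. Each term of this sum is a multiple of the commutator of one letter with the transposition of the other two subscripts, and so is zero.

The normal form is thus well-defined, vanishes on $I$, and fixes $w\sigma$ for ordered $w$. These elements therefore form a basis of $T/I$.
\end{proof}

\subsection{A flat connection on the configuration space}

The Lambrechts--Stanley dga $G$ \cite{LS08b} is obtained from $P^{\otimes\kappa}$ by adjoining anticommuting generators $g_{ij}=g_{ji}$, $i\neq j$, of degree $n-1$, with
\[
g_{ij}g_{jk}+g_{jk}g_{ki}+g_{ki}g_{ij}=0,\qquad g_{ij}\,p_i^*a=g_{ij}\,p_j^*a,\qquad dg_{ij}=\Delta_{ij}.
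\]

\begin{theorem}[Idrissi \cite{Id19}; see also Campos--Willwacher \cite{CW23}]\label{thm: Idrissi}
Let $M$ be smooth, closed and simply connected, of dimension at least $4$. Then $G$ is an $S_\kappa$-equivariant real model of $\Conf_\kappa(M)$, and $P^{\otimes\kappa}\to G$ models the inclusion in $M^\kappa$.
\end{theorem}

The last clause is part of the construction in \cite{Id19}: the comparison passes through complexes of graphs whose vertices are labeled by a model of $M$, and all maps respect these labels.

\begin{proof}[Proof of Theorem~\ref{thm: model}]
\emph{Step 1 (The connection).} Set
\[
\Theta=\tau+\hbar\sum_{i<j}g_{ij}\otimes s_{ij}\ \in\ G^{>0}\otimes\sfH_\kappa(P).
\]
This is modeled on the KZB connection with values in a Cherednik algebra \cite{CEE09}. The computation \eqref{eq: commute}, with $g_{ij}$ in place of $\Delta_{ij}$, gives $[\tau,g_{ij}\otimes s_{ij}]=0$. The square of $\sum g_{ij}\otimes s_{ij}$ vanishes by the three-term relation, since $[s_{ij},s_{ik}+s_{jk}]=0$ and disjoint transpositions commute. Hence
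\[
d\Theta+\Theta^2=d\tau+\tau^2+W=0
\]
by \eqref{eq: curved}. The element $\Theta$ is $S_\kappa$-invariant, so it defines a dga map $\Cob(G)\rtimes S_\kappa\to\sfH_\kappa(P)$. By Theorem~\ref{thm: Idrissi} we obtain a ring homomorphism
\[
\Psi\colon H_*(\Omega^\circ)=H_*(\Omega\Conf_\kappa(M))\rtimes S_\kappa\longrightarrow H_*(\sfH_\kappa(P)).
\]

\vskip.1in\noindent
\emph{Step 2 (Reduction modulo $\hbar$).} Modulo $\hbar$ we have $\Theta=\tau$. The map on $\Cob(G)$ then factors as
\[
\Cob(G)\to\Cob(P^{\otimes\kappa})\to\Cob(P)^{\otimes\kappa}.
\]
The first arrow models $\Omega\Conf_\kappa(M)\to\Omega M^\kappa$, and the second is the K\"unneth quasi-isomorphism. So $\Psi$ lifts $\iota_*$.

\vskip.1in\noindent
\emph{Step 3 (The image of $t_{12}$).} We have $G^{n-1}=(P^{\otimes\kappa})^{n-1}\oplus\bigoplus_{i<j}\R g_{ij}$. The coordinate functionals $g_{ij}^*$ vanish on products of positive-degree elements and on exact elements. Hence they are cycles of degree $n-2$ in $\Cob(G)$. We claim that $g_{ij}^*$ represents $\pm t_{ij}$.

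The pair $(M^\kappa,\Conf_\kappa(M))$ is $(n-1)$-connected. The Hurewicz theorem thus gives a boundary map
\[
H_n(M^\kappa,\Conf_\kappa(M))\to H_{n-2}(\Omega\Conf_\kappa(M)).
\]
It sends the basis dual to the Thom classes of the diagonals to the $t_{ij}$. In the model, $H^n(M^\kappa,\Conf_\kappa(M))=H^{n-1}(G/P^{\otimes\kappa})$ has the basis $g_{ij}$, and the dual basis is sent to the $g_{ij}^*$. Up to sign, both the Thom classes and the $g_{ij}$ map to the classes $[\Delta_{ij}]\in H^n(M^\kappa)$. These are linearly independent: $M$ is not a rational homology sphere, so the $[\Delta'_{ij}]$ are nonzero, and they lie in distinct K\"unneth summands. The two bases therefore agree up to sign, which proves the claim.

It follows that $\Psi(t_{12})=\pm\hbar s_{12}$. By Lemmas~\ref{lem: PBW} and~\ref{lem: recognition}, $H_*(\sfH_\kappa(P))\cong\BSk_\kappa(M)\otimes\R$. Now apply Theorem~\ref{thm: skein}.
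\end{proof}

\subsection{Proof of Corollary~\ref{cor: examples}}

In each case we map the presented algebra to $H_*(A_\kappa(M))$ and check that the map is bijective modulo $\hbar$. This suffices by (N) and Theorem~\ref{thm: skein}.

\vskip.1in\noindent
(a) Take $P=\Lambda(a,b)$ with $\omega=ab$, and write $a_i=p_i^*a$, $b_i=p_i^*b$. Then
\[
\Delta_{ij}=(a_i-a_j)(b_i-b_j),\qquad\tau_i=a_i\otimes x_i+b_i\otimes y_i+a_ib_i\otimes z_i.
\]
Equation~\eqref{eq: rel} gives the stated relations for $i\neq j$. Equation~\eqref{eq: diff} says that $x_i,y_i$ are cycles and that $dz_i=-[x_i,y_i]-\hbar\sum_{k\neq i}s_{ik}$. So all the relations hold in $H_*(\sfH_\kappa(P))$. The resulting map is bijective modulo $\hbar$ because $H_*(\Omega M)=\R[x,y]$.

\vskip.1in\noindent
(b) Such manifolds are formal, so we may take $P=H^*(M)$. For a basis $e_\alpha$ of $H^p(M)$ we have $e_\alpha e_\beta=Q_{\alpha\beta}\omega$ and $\Delta'=\sum Q^{\alpha\beta}e_\alpha\otimes e_\beta$. The relations follow from \eqref{eq: rel} and \eqref{eq: diff} as in (a). The complement of a point is a wedge of $p$-spheres, so Lemmas~\ref{lem: onto} and~\ref{lem: ideal} give the familiar presentation
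\begin{equation}\label{eq: one relator}
H_*(\Omega M)=\R\langle u^\alpha\rangle\big/\big(\textstyle\sum Q_{\alpha\beta}u^\alpha u^\beta\big).
\end{equation}
Hence the map is bijective modulo $\hbar$.

\vskip.1in\noindent
(c) Take $q_i=(\theta_i,\ast)$ with $\theta_1<\dots<\theta_\kappa$. The group $\pi_1(\UConf_\kappa(M))=\Z^\kappa\rtimes S_\kappa$ is generated by the $s_i=s_{i,i+1}$ and the loop $\rho$ which shifts the points cyclically along $S^1$. Let $y_i\in H_{n-2}(\Omega^\circ)$ be the class in which the $i$th point sweeps out $\{\theta_i\}\times S^{n-1}$.

The $y_i$ commute, since these spheres assemble to a map $(S^{n-1})^\kappa\to\Conf_\kappa(M)$. The loop $\rho$ permutes them cyclically. For $j\neq i,i+1$ the loop $s_i$ is supported away from the $j$th sphere, so it commutes with $y_j$. The classes $y_{i+1}$ and $s_iy_is_i$ are swept out by the $(i+1)$st point on opposite sides of the $i$th point. Their difference is therefore $\pm t_{i,i+1}$, and we orient $S^{n-1}$ so that the sign is $+$. In $\BSk_\kappa(M)$ this gives $y_{i+1}s_i-s_iy_i=\hbar$. Modulo $\hbar$ both algebras are $\R[y_1,\dots,y_\kappa]\rtimes(\Z^\kappa\rtimes S_\kappa)$. \qed

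\section{The higher $A_\infty$-operations}\label{sec: higher}

In this section we prove Theorem~\ref{thm: ainfty} by Kadeishvili's obstruction theory, as in \cite[Section 4]{ST01}.

\vskip.1in\noindent
\emph{Step 1 (The obstruction groups).} By homological perturbation, both $A_\kappa(M)$ and $\sfH_\kappa(H^*(M))$ are equivalent to $\R[\hbar]$-linear $A_\infty$-structures
\[
\mu^d=\sum_{k\geq0}\hbar^k\mu^d_k,\qquad d\geq1,
\]
on $B[\hbar]$, where $\mu^1_0=0$ and $\mu^2_0$ is the product of $B$. The perturbation series are finite for degree reasons. The term $\mu_k^d$ is a Hochschild $d$-cochain of $B$ of internal degree
\[
m(d,k)=d-2-k(n-2).
\]
Give it the weight $d-2+2k$. Every term other than $\mu_0^1,\mu_0^2$ has positive weight, and each weight occurs for finitely many $(d,k)$.

Suppose the two structures agree in weights less than $w$. By the $A_\infty$-relations, the differences of their terms of weight $w$ are Hochschild cocycles. If such a difference is the coboundary of $f$, we remove it by the formal diffeomorphism $\mathrm{id}\pm\hbar^kf$, which otherwise changes only terms of higher weight. No $0$-cochains $f$ occur, because $m(1,k)<0$. This process converges. So it suffices to compare the terms for which $HH^d(B,B)$ is nonzero in internal degree $m(d,k)$.

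\vskip.1in\noindent
\emph{Step 2 (Highly connected manifolds).} All degrees in $B[\hbar]$ are divisible by $p-1\geq3$. Hence $\mu^d=0$ unless $d=2$ or $d\geq p+1$. In particular $(B[\hbar],\mu^2)$ is the homology ring. By Theorem~\ref{thm: model} we may assume that the two structures have the same $\mu^2$.

The quadratic algebra \eqref{eq: one relator} has a single nondegenerate relation in at least two variables, so it is Koszul of global dimension $2$. Therefore $HH^d(B,B)=0$ for $d>2\kappa$. Since $p+1>2\kappa$, there are no obstructions. The same argument compares either structure with the one having $\mu^d=0$ for $d\geq3$, which proves formality.

\vskip.1in\noindent
\emph{Step 3 (Spheres).} Now $B=\R[z]^{\otimes\kappa}\rtimes S_\kappa$ with $|z|=n-1$. Its Koszul bimodule resolution has length $\kappa$, and the $d$th term is generated in degree $d(n-1)$. A nonzero obstruction group thus requires
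\[
d\leq\kappa,\qquad m(d,k)\geq-d(n-1),\qquad m(d,k)\equiv0\pmod{n-1}.
\]
The second condition reads $(k-d)(n-2)\leq2d-2$. As $2d\leq2\kappa<n$, it gives $k\leq d$, and so $1\leq d+k<n$. The third condition says that $d+k\equiv2\pmod{n-1}$. Hence $d+k=2$, and the only term to compare is $\mu^1_1$.

This term is a derivation of $B$ which vanishes on $S_\kappa$, so it is determined by its value on $z_1$. Represent $z_1$ by a family parametrized by $S^{n-1}$ in which the first strand sweeps out $S^n$ with degree one. We can arrange that it meets each other strand exactly once. By Lemma~\ref{lem: crossing}, for $A_\kappa(S^n)$ we have $\mu_1^1(z_1)=\sum_{j\neq1}\pm s_{1j}$. The signs are all equal, by equivariance under the stabilizer of $1$ in $S_\kappa$. After replacing $z$ by $-z$ if necessary, this agrees with \eqref{eq: diff}. \qed

\section{Generation and the Calogero--Moser mirror}\label{sec: generation}

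The goal of this section is to prove Theorem~\ref{thm: generation} and Corollary~\ref{cor: mirror}. The algebra of the fibers has no homology in negative degrees, and this allows generation to be lifted from $\hbar=0$.

\subsection{Lifting a generator}

Let $\mathcal A$ be a cohomologically unital $A_\infty$-category whose morphism complexes are $\hbar$-adically complete and have no $\hbar$-torsion, where $|\hbar|\geq0$. Write $\hom_0=\hom/\hbar$ for the morphism complexes of its reduction $\mathcal A_0$. The following is a categorical form of the usual lifting of projective resolutions.

\begin{lemma}\label{lem: lifting}
Suppose that $H_j\hom_0(F,F)=0$ for $j<0$. If $F$ split-generates an object $L$ in $\mathcal A_0$, then it split-generates $L$ in $\mathcal A$.
\end{lemma}

\begin{proof}
We may enlarge $\mathcal A$ to its category of twisted complexes. First observe:
\begin{enumerate}
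\item[($*$)] If $H_j\hom_0(K,K')=0$ for $j<a$, then every class in $H_a\hom_0(K,K')$ lifts to $H_a\hom(K,K')$.
\end{enumerate}
Indeed, the obstruction at order $\hbar^k$ lies in $H_{a-1-k|\hbar|}\hom_0(K,K')=0$, and the successive corrections converge by completeness.

Say that $L$ has \emph{type $[a,b]$}, where $a\leq b$, if
\[
H_j\hom_0(F,L)=0\ \text{ for }j<a,\qquad H_j\hom_0(L,F)=0\ \text{ for }j<-b.
\]
The shift $F[a]$ has type $[a,a]$. Hence every object split-generated by $F$ in $\mathcal A_0$ has some type. We induct on $b-a$.

The module $\hom_0(F,L)$ is perfect over $E=\hom_0(F,F)$. So its bottom homology $H_a$ is finitely generated over $H_0(E)$. Lifting generators by ($*$) gives a morphism $f\colon F[a]^{\oplus r}\to L$ in $\mathcal A$. By the long exact sequences, its cone $L'$ has type $[a+1,\max(b,a+1)]$. If $a<b$, the inductive hypothesis applies to $L'$ and we are done.

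Suppose that $a=b$. The complex $\hom_0(L,L')$ is the derived tensor product over $E$ of $\hom_0(F,L')$ and $\hom_0(L,F)$. These have homology in degrees at least $a+1$ and $-a$, so $H_0\hom_0(L,L')=0$. Hence $f$ has a right inverse modulo $\hbar$. By ($*$) this inverse lifts to a morphism $g\colon L\to F[a]^{\oplus r}$. The endomorphism complex of the cone of $fg$ is acyclic modulo $\hbar$, and so is acyclic by completeness. Thus $fg$ is invertible and $L$ is a summand of $F[a]^{\oplus r}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: generation}}

The objects of $\W_\kappa(T^*M)$ are $\kappa$-tuples of disjoint exact Lagrangian branes which are cylindrical at infinity \cite[Section 3.1]{HKTY25}. The exponent of $\hbar$ is the number of branch points. Modulo $\hbar$ the operations therefore count $\kappa$ disks with a common domain, that is, disks in $(T^*M)^\kappa$ with split Floer data and boundary on permuted product Lagrangians. By the K\"unneth theorem for wrapped categories \cite{Ga13,GPS24}, the reduction of $\W_\kappa(T^*M)$ is equivalent to a full subcategory of $\W(T^*M)^{\otimes\kappa}\rtimes S_\kappa$.

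By Abouzaid's theorem \cite{Ab11}, any cotangent fiber generates $\W(T^*M)$. Applying this in one factor at a time shows that $F=(T^*_{q_1}M,\dots,T^*_{q_\kappa}M)$ generates every object modulo $\hbar$. By \cite{Ab12}, the ring $H_*\hom_0(F,F)$ is the homology of the multipath space $\Omega$, which vanishes in negative degrees. Now apply Lemma~\ref{lem: lifting}. \qed

\subsection{Proof of Corollary~\ref{cor: mirror}}

By Theorem~\ref{thm: generation} and Remark~\ref{rmk: conventions}, the split-closed derived category is $\operatorname{Perf}A_\kappa(S^p\times S^p)$. This algebra is formal by Theorem~\ref{thm: ainfty}, and its homology is $\mathbf H_{0,\hbar}$ by Corollary~\ref{cor: examples}(a). This proves the first statement.

Let $e\in\C[S_\kappa]$ be the symmetrizing idempotent. Etingof and Ginzburg \cite{EG02} proved that every simple $\mathbf H_{0,1}$-module restricts to the regular representation of $S_\kappa$. They also proved that $e\mathbf H_{0,1}e$ is the coordinate ring of the fiber of $\mathcal C_\kappa$ over $\hbar=1$. The first fact implies that $e$ generates the unit ideal. In the second, the matrices $X,Y$ come from the action of $x_1,y_1$ on the $S_{\kappa-1}$-invariants of a simple module. So the identification respects the involutions which negate $x_i,y_i$ and $X,Y$.

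Let $\lambda$ have degree $p-1$, and let the involutions negate $\lambda$ as well. Rescale $x_i,y_i,X,Y$ by $\lambda$ and put $\hbar=\lambda^2$. This identifies
\[
\mathbf H_{0,\hbar}[\hbar^{-1}]=\mathbf H_{0,1}[\lambda^{\pm1}]^{\Z/2},\qquad\mathcal O(\mathcal C_\kappa)=(e\mathbf H_{0,1}e)[\lambda^{\pm1}]^{\Z/2}.
\]
Hence $e$ is an idempotent of degree $0$ which generates the unit ideal of $\mathbf H_{0,\hbar}[\hbar^{-1}]$, and $e\mathbf H_{0,\hbar}[\hbar^{-1}]e=\mathcal O(\mathcal C_\kappa)$. The second statement follows by Morita equivalence. \qed

\begin{thebibliography}{HKTY26}

\bibitem[AS10]{AS10} A.~Abbondandolo and M.~Schwarz, \emph{Floer homology of cotangent bundles and the loop product}, Geom. Topol. \textbf{14} (2010), 1569--1722.

\bibitem[Ab11]{Ab11} M.~Abouzaid, \emph{A cotangent fibre generates the Fukaya category}, Adv. Math. \textbf{228} (2011), 894--939.

\bibitem[Ab12]{Ab12} M.~Abouzaid, \emph{On the wrapped Fukaya category and based loops}, J. Symplectic Geom. \textbf{10} (2012), 27--79.

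\bibitem[CEE09]{CEE09} D.~Calaque, B.~Enriquez and P.~Etingof, \emph{Universal KZB equations: the elliptic case}, Progr. Math. \textbf{269} (2009), 165--266.

\bibitem[CW23]{CW23} R.~Campos and T.~Willwacher, \emph{A model for configuration spaces of points}, Algebr. Geom. Topol. \textbf{23} (2023), 2029--2106.

\bibitem[CG02]{CG02} F.~R.~Cohen and S.~Gitler, \emph{On loop spaces of configuration spaces}, Trans. Amer. Math. Soc. \textbf{354} (2002), 1705--1748.

\bibitem[CHT24]{CHT24} V.~Colin, K.~Honda and Y.~Tian, \emph{Applications of higher-dimensional Heegaard Floer homology to contact topology}, J. Topol. \textbf{17} (2024), e12349.

\bibitem[EG02]{EG02} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002), 243--348.

\bibitem[FHT01]{FHT01} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math. \textbf{205}, Springer, 2001.

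\bibitem[FT94]{FT94} Y.~F\'elix and J.-C.~Thomas, \emph{Homologie des espaces de lacets des espaces de configuration}, Ann. Inst. Fourier \textbf{44} (1994), 559--568.

\bibitem[GG05]{GG05} W.~L.~Gan and V.~Ginzburg, \emph{Deformed preprojective algebras and symplectic reflection algebras for wreath products}, J. Algebra \textbf{283} (2005), 350--363.

\bibitem[Ga13]{Ga13} S.~Ganatra, \emph{Symplectic cohomology and duality for the wrapped Fukaya category}, arXiv:1304.7312.

\bibitem[GPS24]{GPS24} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. \textbf{37} (2024), 499--635.

\bibitem[HL87]{HL87} S.~Halperin and J.-M.~Lemaire, \emph{Suites inertes dans les alg\`ebres de Lie gradu\'ees}, Math. Scand. \textbf{61} (1987), 39--67.

\bibitem[HKTY25]{HKTY25} K.~Honda, R.~Krutowski, Y.~Tian and T.~Yuan, \emph{Morse theory of loop spaces and Hecke algebras}, arXiv:2503.07543.

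\bibitem[HKTY26]{HKTY26} K.~Honda, R.~Krutowski, Y.~Tian and T.~Yuan, \emph{Obstructions to smoothing orbicurves and orbifold Hecke algebras}, arXiv:2607.11572.

\bibitem[HTY]{HTY} K.~Honda, Y.~Tian and T.~Yuan, \emph{Higher-dimensional Heegaard Floer homology and Hecke algebras}, arXiv:2202.05593.

\bibitem[Id19]{Id19} N.~Idrissi, \emph{The Lambrechts--Stanley model of configuration spaces}, Invent. Math. \textbf{216} (2019), 1--68.

\bibitem[KY]{KY} R.~Krutowski and T.~Yuan, \emph{Heegaard Floer symplectic homology and Viterbo's isomorphism theorem in the context of multiple particles}, arXiv:2311.17031.

\bibitem[LS08a]{LS08a} P.~Lambrechts and D.~Stanley, \emph{Poincar\'e duality and commutative differential graded algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 497--511.

\bibitem[LS08b]{LS08b} P.~Lambrechts and D.~Stanley, \emph{A remarkable DGmodule model for configuration spaces}, Algebr. Geom. Topol. \textbf{8} (2008), 1191--1222.

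\bibitem[MS21]{MS21} H.~Morton and P.~Samuelson, \emph{DAHAs and skein theory}, Comm. Math. Phys. \textbf{385} (2021), 1655--1693.

\bibitem[ST01]{ST01} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\end{thebibliography}

\end{document}
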